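# Partitioning a sparse random digraph into acyclic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold for partitioning the random digraph $D(n,d/n)$ into $k$ acyclic sets is located with an additive error that vanishes as $k$ grows. It equals $(k-1/4)\lambda+1/2+O(1/\ln k)$, where $(\lambda-1/\lambda)/2-\ln\lambda=\ln k$; earlier bounds left an interval of length $\Theta(k\ln\ln k)$. Hence the dichromatic number takes one explicit value for almost all large $d$, and one of two explicit values for every large $d$. This is a directed counterpart of the Achlioptas–Naor theorem. Our second moment estimate loses an exponential factor, which we remove by a coupling and a recoloring procedure. We also show that the largest acyclic set has $(2\ln d+2+o_d(1))\,n/d$ vertices.

## 0. Introduction

Łuczak [10] proved that the chromatic number of the random graph $G(n,d/n)$ is concentrated on two consecutive integers, and Achlioptas and Naor [1] identified them. Their proof bounds the second moment of the number of colorings by optimizing over the matrix that records the overlap of two colorings. Later Coja-Oghlan and Vilenchik [5] and Coja-Oghlan [4] placed the threshold for $k$-colorability between $(2k-1)\ln k-2\ln2-o_k(1)$ and $(2k-1)\ln k-1+o_k(1)$.

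The corresponding parameter for digraphs is due to Neumann-Lara [12]. A *$k$-coloring* of a digraph $D$ is a partition of its vertices into $k$ sets, none of which contains a directed cycle. The *dichromatic number* $\chi(D)$ is the least $k$ for which a $k$-coloring exists. We write $\operatorname{mas}(D)$ for the largest size of an acyclic vertex set. In the random digraph $D(n,p)$ each of the $n(n-1)$ arcs is present with probability $p$, independently of the others.

Much less has been known here. Spencer and Subramanian [17] found the leading term of $\operatorname{mas}(D(n,p))$; for $p=d/n$ their upper bound is $(2n/d)(\ln d+3e)$. Dutta and Subramanian [7] improved the lower bound, but the additive constant was not determined. Bensmail, Harutyunyan and Le [3] showed that $\chi$ is of order $d/\ln d$. Since the arcs $i\to j$ with $i>j$ form a copy of $G(n,p)$, a $k$-coloring exists for $d\le 2k\ln k-O(\ln k)$, by [1]. By [17], there is none for $d\ge2k(\ln k+\ln\ln k+O(1))$. We know of no result that narrows the order of this gap, which leaves $\Theta(d\ln\ln d/\ln^2d)$ candidates for $\chi$.

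In this paper we reduce the gap to $O(1/\ln k)$. Introduce
$$\alpha(y)=\frac y2-\frac1{2y}-\ln y,$$
let $\lambda=\lambda_k>1$ be the root of $\alpha(\lambda)=\ln k$, and set
$$d_k=\left(k-\tfrac14\right)\lambda_k+\tfrac12 .$$
We prove that there are absolute constants $C,k_0$ such that, for fixed $k\ge k_0$ and $np\to d$,
$$\lim_{n\to\infty}\mathbf P\bigl(\chi(D(n,p))\le k\bigr)=\begin{cases}1,& d\le d_k-C/\ln k,\\ 0,& d\ge d_k.\end{cases}\tag{1}$$
Thus, with high probability (whp), $\chi=k$ if $d_{k-1}\le d\le d_k-C/\ln k$, and $\chi\in\{k,k+1\}$ if $d_k-C/\ln k<d<d_k$. The first of these intervals has length about $2\ln k$. We also prove that, for large fixed $d$, whp
$$\operatorname{mas}(D(n,p))=\frac nd\left(L+\sqrt{L^2+1}+O\bigl(d^{-1/2}\ln^2d\bigr)\right),\qquad L=1+\ln d.\tag{2}$$

**Note.** Conditioned on having no 2-cycle, $D(n,p)$ is a random orientation of $G(n,2p/(1+p))$. This condition has limiting probability $e^{-d^2/2}>0$, so (1) and (2) also hold for a random orientation of $G(n,2d/n)$. We make no claim for small $k$, and we do not optimize $k_0$.

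There are two difficulties. First, acyclicity is not a local constraint, and the probability that two overlapping sets are both acyclic has no product formula. Second, our bound for the second moment exceeds the squared first moment by an exponential factor, so it yields only a coloring of most vertices. The closest precedent for finishing from such a position is the work of Achlioptas and Vorobyev [2] on $k$-SAT. They pass from a planted model to near-satisfiability, and then apply a deletion argument that they credit to Panchenko, building on Carenini and OpenAI. There the number of violations is $o(n)$. Here it is linear in $n$, and we need a different, quantitative argument.

In Section 1 we estimate the probability of acyclicity (Theorem 1.2), and in Section 2 we do so for two overlapping digraphs (Theorem 2.1). Section 3 proves the second line of (1) (Theorem 3.1) and selects the colorings to be counted. Section 4 bounds the number of pairs of them (Theorem 4.2). In Section 5 we color all but $k^{-7/5}n$ vertices, subject to some extra random restrictions (Theorem 5.1). In Section 6 we give up these restrictions in stages and color the rest, which proves (1). Section 7 proves (2).

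## 1. Estimating the probability of acyclicity

In this section and the next, $N\to\infty$ and $pN\to y$, where $y>1$ is fixed. We write $A\lesssim B$ if $A\le e^{o(N)}B$, uniformly over the sets and partitions involved. Let $Q(M)$ be the probability that $D(M,p)$ is acyclic, and put
$$\Lambda(M)=M\alpha(pM)=\frac{pM^2}2-\frac1{2p}-M\ln(pM),\qquad \Lambda(0)=-\frac1{2p}.$$
Then $\Lambda'(M)=pM-1-\ln(pM)$. So $\Lambda\le0$ for $pM\le1$, and $\max\{\Lambda,0\}$ is convex.

**Lemma 1.1.** *Let $V,B$ be disjoint sets of size $O(N)$, with $M=|V|\ge1/p$. Let each $v\in V$ send an arc to each other vertex of $V\cup B$ independently with probability $p$. Fix integers $r_b\in[0,M]$, $b\in B$. Let $\mathcal E$ be the event that $V$ has an ordering $v_1,\dots,v_M$ in which, for each $0\le t<M$, all out-neighbors of $v_{t+1}$ lie in*
$$S_t=\{v_1,\dots,v_t\}\cup\{b:r_b\le t\}.$$
*Then*
$$\mathbf P(\mathcal E)\lesssim\exp\Bigl(-\Lambda(M)-p\sum_br_b+2|B|\Bigr).$$

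**Proof of Lemma 1.1.** We use a search process, as Spencer [16] did for connected graphs. Allow loops; this multiplies $\mathbf P(\mathcal E)$ by $(1-p)^M=\Theta(1)$. Let $v_{t+1}$ be the smallest unchosen vertex whose out-neighbors all lie in $S_t$. If there is none, record a failure and take the smallest unchosen vertex.

The event $\mathcal E$ holds iff there is no failure. Indeed, the first unchosen vertex of an admissible ordering is always eligible. Let $T_v$ be the least $t$ for which $S_t$ contains all out-neighbors of $v$. Then
$$\mathcal E=\bigl\{\,|\{v:T_v\le t\}|\ge t+1\text{ for all }t<M\,\bigr\}.\tag{1.1}$$

A prescribed value of the vector $(T_v)$ determines all the sets $S_t$. By induction on $t$, that value is taken iff each out-neighborhood first fits into these deterministic sets at the prescribed time. Hence the $T_v$ are independent, with
$$\mathbf P(T_v\le t)=\pi(t):=e^{-\tilde p(M-t+|\{b:\,r_b>t\}|)},\qquad \tilde p=-\ln(1-p).\tag{1.2}$$

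Let $t_0=\lceil1/p\rceil$ and $w(t)=1/\pi(\max\{t,t_0\})$. Since $w$ is nonincreasing, (1.1) gives $\prod_vw(T_v)\ge\prod_{t<M}w(t)$ on $\mathcal E$. Now
$$\mathbf E\,w(T_v)=1+\sum_{t_0<t\le M}\Bigl(1-\frac{\pi(t-1)}{\pi(t)}\Bigr)\le1-\ln\pi(t_0)\le\tilde p\,(M+|B|),$$
while
$$\sum_{t<M}\ln w(t)\ge\frac{pM^2}2-\frac1{2p}+\sum_b(pr_b-1)-O(1).$$
Markov's inequality and $(M+|B|)^M\le M^Me^{|B|}$ finish the proof. ∎

The next theorem is a weak form of the asymptotics in [15] and [6]. We include the short proof.

**Theorem 1.2.** *For $M=O(N)$, $Q(M)\lesssim e^{-\Lambda(M)}$. Moreover $Q(N)=e^{-N\alpha(y)+o(N)}$.*

**Proof of Theorem 1.2.** The upper bound is trivial for $pM<1$, and otherwise it is Lemma 1.1 with $B=\emptyset$.

For the lower bound, let $G(x)=e^{yx-1}/y$ for $x\le1/y$, and $G(x)=x$ for $x\ge1/y$. Then $G(x)\ge x$. Fix an integer $\ell$. By (1.1), acyclicity follows if, for each $0\le j<\ell$, exactly $\lceil NG((j+1)/\ell)\rceil$ of the $T_v$ are at most $jN/\ell$. By (1.2) and Stirling's formula, this multinomial event has probability $e^{-N\alpha_\ell+o(N)}$. As $\ell\to\infty$, $\alpha_\ell$ tends to the relative entropy of the distribution function $G$ with respect to $e^{-y(1-x)}$, which is
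$$\frac{y-1-\ln y}y+\int_{1/y}^1\bigl(y(1-x)-\ln y\bigr)\,dx=\alpha(y).\qquad∎$$

## 2. Bounding the probability that two overlapping digraphs are acyclic

Partition $[N]$ into *cells* of sizes $x_1N,x_2N,\dots$, and put
$$s=s(x)=\sum_jx_j^2,\qquad\varepsilon=\varepsilon(x)=1-\max_jx_j.$$
Let $\mathcal F$ be the set of arcs of $D(N,p)$ that have both ends in one cell, and let
$$J(x)=\mathbf E\bigl[\mathbf P(D(N,p)\text{ is acyclic}\mid\mathcal F)^2\bigr].$$
This is the probability that two copies of $D(N,p)$, equal inside the cells and independent elsewhere, are both acyclic.

**Theorem 2.1.** *For $y\ge10$, $J(x)\lesssim\exp\bigl(N(\varphi-2\alpha(y))\bigr)$, where $\varphi$ is any of*
$$ys,\tag{2.1}$$
$$ys/2+2,\tag{2.2}$$
$$\alpha(y)-\varepsilon\bigl(y-\ln y-10-6y\sqrt\varepsilon\,\bigr)\qquad(\text{if }\varepsilon\le1/2).\tag{2.3}$$

**Proof of Theorem 2.1.** Acyclicity is a decreasing event. So its probability given $\mathcal F$ is at most $Q(N)/\mathbf P(\mathcal F=\emptyset)\lesssim Q(N)e^{ysN}$, and (2.1) follows.

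For (2.2), cut a topological order of each copy into $\ell=\lceil y\rceil$ nearly equal blocks. There are at most $\ell^{2N}$ choices of the blocks. In each copy they forbid $(1-1/\ell)N^2/2-O(1)$ arcs, and at most $sN^2/2$ shared arcs are forbidden twice. Therefore $J(x)\lesssim\ell^{2N}\exp(-yN(1-1/\ell-s/2))$, which implies (2.2).

It remains to prove (2.3). Let $V$ be the largest cell and $M=(1-\varepsilon)N$. We regard the two copies as digraphs on $V\cup B$ and $V\cup B'$, where $B,B'$ are disjoint sets of size $\varepsilon N$.

*Step 1: sink-sets are almost nested.* Call $Y\subseteq V$ a *sink-set* if no arc leads from $Y$ to $V\setminus Y$. As in Pittel [14], we exclude unwanted sink-sets by counting the vertex partitions they induce. Put
$$z=\bigl\lceil(2+2y\sqrt\varepsilon)/p\bigr\rceil.$$
Let $\mathcal E_0$ be the event that $V$ is acyclic and has sink-sets $Y,Y'$ with $|Y\setminus Y'|\ge z$ and $|Y'\setminus Y|\ge z$.

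Let $m_0,\dots,m_3$ be the sizes of $Y\cap Y'$, $Y\setminus Y'$, $Y'\setminus Y$ and $V\setminus(Y\cup Y')$. Each of these parts is acyclic. Between any two of them one direction is forbidden, and between the middle two both are. By Theorem 1.2, the expected number of such partitions with given sizes is
$$\lesssim\frac{M^M}{\prod_im_i^{m_i}}\exp\Bigl(-\sum_i\Lambda(m_i)-\frac p2\Bigl(M^2-\sum_im_i^2\Bigr)-pm_1m_2\Bigr)=\exp\Bigl(-\Lambda(M)-pm_1m_2+\frac3{2p}\Bigr).$$
Consequently
$$\mathbf P(\mathcal E_0)\lesssim\exp\bigl(-\Lambda(M)-4y\varepsilon N\bigr).\tag{2.4}$$

*Step 2: levels.* For $I\subseteq B$, let $Y(I)$ be the set of $v\in V$ from which no path through $V$ leads to $B\setminus I$. This is a sink-set, it increases with $I$, and it depends only on the arcs with tails in $V$.

Suppose that both copies are acyclic and $\mathcal E_0$ fails. List $B$ as $b_1,b_2,\dots$ so that no $b_i$ reaches a later one. Then the out-neighbors of $b_i$ in $V$ belong to $Y(\{b_1,\dots,b_{i-1}\})$. Define the *level* of $b_i$ by
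$$\ell(b_i)=\bigl\lfloor p\,|Y(\{b_1,\dots,b_{i-1}\})|\bigr\rfloor\le pM.$$
Let $I_j=\{b\in B:\ell(b)\le j\}$, and let $b_j^*$ be the last vertex of level $j$, if that level is occupied. Then:

(a) $|Y(I_j)|\ge\min\{M,(j+1)/p\}$.

(b) $Y(I_j\setminus\{b_j^*\})$ has fewer than $(j+1)/p$ vertices, and it contains all out-neighbors in $V$ of the vertices of level $j$.

Define the levels, $I_j'$ and $Y'(\cdot)$ for $B'$ in the same way. The sets $W_j=Y(I_j)\cap Y'(I'_j)$ are nested sink-sets. Since $\mathcal E_0$ fails, (a) gives $|W_j|\ge\min\{M,(j+1)/p\}-z$.

Order $V$ so that each vertex follows its out-neighbors in $V$ and each $W_j$ is an initial segment. A vertex with an arc to some $b\in B\cup B'$ of level $\ell\ge1$ lies outside $W_{\ell-1}$, so it has at least $\ell/p-z$ predecessors. Thus the event $\mathcal E$ of Lemma 1.1 holds, with $B\cup B'$ in place of $B$ and
$$r_b=\max\{0,\lceil\ell(b)/p\rceil-z\}.$$

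*Step 3: summation.* Fix the levels, and the last vertex of each occupied level, in $B$ and in $B'$. The number of choices is $\lesssim(y+1)^{2\varepsilon N}$. Now $\mathcal E$ and the sets in (b) depend only on the arcs with tails in $V$. Given those arcs, (b) holds for both $B$ and $B'$ with probability at most $\prod_be^{-pM+\ell(b)+1}$.

We multiply this by the bound of Lemma 1.1. Since $pr_b\ge\ell(b)-pz$, the levels cancel. With (2.4), we get
$$J(x)\lesssim e^{-\Lambda(M)}\Bigl[e^{-4y\varepsilon N}+\bigl((y+1)e^{-pM+pz+3}\bigr)^{2\varepsilon N}\Bigr]\lesssim\exp\Bigl(-\Lambda(M)-2\varepsilon N\bigl(y-\ln y-5.5-3y\sqrt\varepsilon\bigr)\Bigr).$$
Finally, $\Lambda(N)-\Lambda(M)\le\varepsilon N(y-1-\ln y)+o(N)$, and (2.3) follows. ∎

## 3. Counting the colorings

In Sections 3–6, $k$ is a large fixed integer and $N=n/k$. The constants $c,C>0$ and those in $O(\cdot)$ are absolute, and all estimates are for $n\ge n_0(k)$. Put
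$$a=\lambda\alpha'(\lambda)=\frac{(\lambda-1)^2}{2\lambda},\qquad\mu=\lambda-a,\qquad\eta=\frac{\lambda^4}{k^2}.$$
Note that $\lambda=2\ln k+2\ln\lambda+1/\lambda$ and $d_k=k\lambda-a/2+1/(4\lambda)$. We write
$$d=k\lambda-a/2-\gamma,\quad|\gamma|\le1,\qquad m=\lfloor dn\rfloor,$$
and let $\mathbf P^m$ be the uniform law on digraphs with $n$ vertices and $m$ arcs.

We compare $\mathbf P^m$ with the law $\mathbf P_y$ of $D(n,y/N)$, where
$$y=(d+\theta)/k,\qquad\theta\in\{a,2a\}.$$
Then $y=\lambda+O(\lambda/k)$, and
$$\alpha(y)=\ln k+\frac{a(\theta-a/2-\gamma)}{k\lambda}+O(\eta).\tag{3.1}$$
Suppose $u,v=k\lambda+O(\lambda)$. A binomial variable with order $n^2$ trials and mean $(v+o(1))n$ takes a given value $(u+o(1))n$ with probability
$$\exp\Bigl(-n\bigl(u\ln\tfrac uv-u+v+o(1)\bigr)\Bigr)=\exp\Bigl(-n\Bigl(\frac{(u-v)^2}{2k\lambda}+O(\eta)\Bigr)\Bigr).\tag{3.2}$$
Applying this to the number of arcs, we obtain, for every event $A$,
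$$\mathbf P^m(A)\le\mathbf P_y(A)\exp\Bigl(n\Bigl(\frac{\theta^2}{2k\lambda}+O(\eta)\Bigr)\Bigr).\tag{3.3}$$

**Theorem 3.1.** *If $\lim np\ge d_k$, then whp $D(n,p)$ has no $k$-coloring.*

**Proof of Theorem 3.1.** Take $\gamma=-1/(8\lambda)$, so that $d<d_k$, and take $\theta=a$. By Theorem 1.2 and the convexity of $\max\{\Lambda,0\}$, any given partition into $k$ sets is a coloring with $\mathbf P_y$-probability $\lesssim e^{-n\alpha(y)}$. By (3.1) and (3.3), the expected number of colorings under $\mathbf P^m$ is at most
$$\exp\Bigl(n\Bigl(\frac{a\gamma}{k\lambda}+O(\eta)\Bigr)\Bigr)\to0.$$
Whp $D(n,p)$ has more than $m$ arcs, and colorability is a decreasing property. ∎

Until the end of Section 6, $k$ divides $n$. We will count only the colorings whose classes come from the following family.

**Lemma 3.2.** *There is an integer $h=(\mu+O(\eta))N$ with the following property. Let $\mathcal H$ be the family of acyclic digraphs on $[N]$ with $h$ arcs and all total degrees at most $20\lambda$. Then, for $y=\lambda+O(\lambda/k)$,*
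$$\mathbf P(D(N,y/N)\in\mathcal H)=\exp\bigl(-N(\alpha(y)+O(\eta))\bigr).$$

**Proof of Lemma 3.2.** In $D(N,\lambda/N)$ a given degree exceeds $20\lambda$ with probability at most $(e/10)^{20\lambda}\le k^{-40}$. By Harris' inequality and Theorem 1.2, this digraph is acyclic and obeys the degree bound with probability $\exp(-N(\alpha(\lambda)+O(k^{-40})))$. Let $h\le10\lambda N$ be the most likely number of arcs on that event. Changing the arc probability, we get
$$N^{-1}\ln\mathbf P(D(N,y/N)\in\mathcal H)=-\alpha(\lambda)+\frac hN\ln\frac y\lambda-(y-\lambda)+O(k^{-40}).\tag{3.4}$$
By Theorem 1.2 this is at most $-\alpha(y)+o(1)$. The choices $y=\lambda(1\pm k^{-2})$ then show that $h/N=\lambda-a+O(\lambda k^{-2})$. Expanding (3.4) at $y=\lambda$ proves the lemma. ∎

For a partition of $[N]$ into $k$ cells, and $D=D(N,y/N)$, define
$$\psi(x)=\frac1N\ln\frac{\mathbf E[\mathbf P(D\in\mathcal H\mid\mathcal F)^2]}{\mathbf P(D\in\mathcal H)^2}.$$
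By Theorem 2.1 and Lemma 3.2,
$$\psi(x)\le\varphi+O(\eta)\quad\text{for each }\varphi\text{ in (2.1)–(2.3)}.\tag{3.5}$$
When all the cells are small we need a sharper bound.

**Lemma 3.3.** *If $\max_jx_j=O(\lambda/k)$ and $s\le2/k$, then $\psi(x)\le sa^2/\lambda+O(\eta)$.*

**Proof of Lemma 3.3.** Let $p=y/N$. Let $H$ be uniform on $\mathcal H$, and let $\mathcal F(H)$ be its set of arcs inside the cells. Then
$$e^{N\psi(x)}=\sum_F\frac{\mathbf P(\mathcal F(H)=F)^2}{\mathbf P(\mathcal F=F)}\lesssim e^{ysN}\sum_Fp^{-|F|}\,\mathbf P(\mathcal F(H)=F)^2.\tag{3.6}$$
By Harris' inequality and Lemma 3.2,
$$\mathbf P(F\subseteq H)\le p^{|F|}e^{O(\eta N)}.\tag{3.7}$$
So the terms with $|F|>10ysN$ contribute at most $e^{ysN+O(\eta N)}\sum_{f>10ysN}(ysN)^f/f!\le e^{O(\eta N)}$.

Now let $f=|F|\le10ysN=O(\lambda N/k)$. Let $F_1$ consist of the arcs of $F$ that meet no other arc of $F$, and let $F_2=F\setminus F_1$. We generate $H$ by relabeling a uniform $H^\circ\in\mathcal H$ at random, and expose it in three stages.

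First we expose $H^\circ$ and the preimages of the vertices of $F_2$. The probability that $F_2\subseteq H$ is bounded by (3.7).

Second, we expose the preimages of the arcs of $F_1$ one at a time. Each is an arc of $H^\circ$ with conditional probability at most $h/(N-2f)^2=(\mu/N)(1+O(\lambda/k))$. The product of these bounds is at most $(\mu/N)^{|F_1|}e^{O(\eta N)}$.

Third, we distribute the remaining vertices of $H^\circ$ over the remaining places. They span at least $h-40\lambda f$ arcs, none of which may fall inside a cell. At the cost of a factor $(N+1)^k$, we may assign the cells independently, with probabilities $x_j'$ proportional to the numbers of remaining places. Here $\sum_jx_j'^2\ge s-O(\lambda^2/k^2)$ and $\max_jx'_j=O(\lambda/k)$.

We apply Suen's inequality in the form given by Janson [9]. For indicators $I_e$ with a dependency graph,
$$\mathbf P\Bigl(\sum_e I_e=0\Bigr)\le\exp\Bigl(-\sum_e\mathbf EI_e+\Delta e^{2\delta}\Bigr),$$
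where $\Delta$ is the sum of $\mathbf E[I_eI_{e'}]$ over adjacent pairs and $\delta=\max_e\sum_{e'\sim e}\mathbf EI_{e'}$. Let $I_e$ indicate that the arc $e$ falls inside a cell, two arcs being adjacent when they share a vertex. Since $H^\circ$ has no 2-cycles, $\Delta\le N(20\lambda)^2\sum_jx_j'^3=O(\eta N)$. Also $\delta\le1$. So the third stage succeeds with probability at most $e^{-\mu sN+O(\eta N)}$.

Multiplying the three bounds, we see that these $F$ contribute to (3.6) at most
$$e^{(y-2\mu)sN+O(\eta N)}\sum_{F_1}\Bigl(\frac{\mu^2}{yN}\Bigr)^{|F_1|}\sum_{F_2}p^{|F_2|}.$$
The first sum is at most $\exp(sN\mu^2/y)$. The logarithm of the second is at most the total weight of the weakly connected digraphs that have two or more arcs and lie inside a cell. The 2-cycles have total weight $o(N)$. In a cell of size $M=x_jN$ we have $pM=O(\lambda^2/k)$, so the other digraphs weigh at most
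$$\sum_{v=3}^M\binom Mv v^{v-2}(2p)^{v-1}(1+p)^{v^2}\le\frac1p\sum_{v\ge3}\bigl(2epMe^{pM}\bigr)^v=O(\lambda^2x_j^3N).$$
Over all cells this is $O(\eta N)$. Hence $\psi(x)\le s(y-\mu)^2/y+O(\eta)=sa^2/\lambda+O(\eta)$. ∎

## 4. Counting the pairs of colorings

For a probability vector $x$ on $[k]$, let $K(x)=\sum_jx_j\ln(kx_j)$ be its entropy relative to the uniform vector. Let $\operatorname{kl}(u,v)$ be the entropy of Bernoulli$(u)$ relative to Bernoulli$(v)$. We use two standard inequalities:
$$\sum_{j\in\Gamma}x_j\le K(x)+\ln\Bigl(1+\frac{(e-1)|\Gamma|}k\Bigr)\le K(x)+\frac{2|\Gamma|}k\qquad(\Gamma\subseteq[k]),\tag{4.1}$$
$$\operatorname{kl}(u,v)\ge\frac{(v-u)^2}{2v}\qquad(u\le v).\tag{4.2}$$
Put $\varepsilon_0=10^{-4}$, and call $x$ *concentrated* if $\varepsilon(x)\le\varepsilon_0$.

**Lemma 4.1.** *If $x$ is not concentrated, then*
$$\psi(x)-K(x)\le\frac{a^2}{k\lambda}-cK(x)+O(\eta).\tag{4.3}$$
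*If $x$ is concentrated, then*
$$\psi(x)-K(x)\le\alpha(y)-\ln k-\varepsilon(x)+\frac C{k\lambda}.\tag{4.4}$$

**Proof of Lemma 4.1.** Write $x^*=\max_jx_j$, and recall that $y=(2+o_k(1))\ln k$.

*Case $x^*\le1/4$.* The function
$$\zeta(u)=\frac{u\ln u-u+1}{(u-1)^2}=\int_0^1\frac{1-t}{1+t(u-1)}\,dt$$
is decreasing. Therefore
$$K(x)=\frac1k\sum_j\zeta(kx_j)(kx_j-1)^2\ge k\,\zeta(kx^*)\,(s-1/k).\tag{4.5}$$
Since $k\zeta(k/4)=(4+o_k(1))\ln k$, we get $y(s-1/k)\le0.6K(x)$. If $K(x)\ge10\lambda/k$, then (3.5) with (2.1) gives $\psi-K\le-0.2K$.

If $K(x)<10\lambda/k$, then $x^*=O(\lambda/k)$ by (4.1). As $\zeta(u)\ge1/(2u)$ for $u\ge1$, (4.5) gives $s=1/k+O(\lambda^2/k^2)$. Now (4.3) follows from Lemma 3.3.

*Case $1/4<x^*<1-\varepsilon_0$.* Let $t>1/4$ be the sum of the $x_j$ that exceed $1/\ln k$. The entropy of $x$ is at most $\ln2+\ln\ln k+(1-t)\ln k$, so $K(x)\ge(t-o_k(1))\ln k$. Also $s\le(1-\varepsilon_0)t+1/\ln k$. By (2.2),
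$$\psi-K\le-(\varepsilon_0/5)\ln k\le-(\varepsilon_0/5)K.$$

*Case $\varepsilon\le\varepsilon_0$.* Here $K(x)\ge\ln k-\varepsilon\ln(ek/\varepsilon)$, and $y-\ln y=2\ln k+\ln\lambda+o_k(1)$. By (2.3),
$$\psi-K+\varepsilon\le\alpha(y)-\ln k+O(\eta)+\varepsilon\Bigl[\ln\frac{e^{13}}{\varepsilon k\lambda}+6y\sqrt\varepsilon\Bigr].$$
For $\varepsilon\ge\lambda^{-2}$ the bracket is at most $-\ln k+O(\ln\lambda)+0.06y<0$. For $\varepsilon\le\lambda^{-2}$ we have $6y\sqrt\varepsilon\le7$, so the last term is at most $e^{20}/(k\lambda)$. ∎

Call $\sigma:[n]\to[k]$ *balanced* if each class has $N$ vertices. Let $A_\sigma$ be the event that each class induces a copy of a member of $\mathcal H$. The *overlap* of two balanced maps $\sigma,\tau$ is the doubly stochastic matrix
$$\rho_{ij}=|\sigma^{-1}(i)\cap\tau^{-1}(j)|/N.$$
Let $K(\rho)$ be the average of $K$ over the rows $\rho_i$; it is also the average over the columns. By Stirling's formula, a fraction $e^{-nK(\rho)+o(n)}$ of all balanced pairs have overlap $\rho$.

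**Theorem 4.2.** *There is an absolute constant $C_0$ such that, for $\gamma=C_0/\lambda$ and every balanced pair with overlap $\rho$,*
$$\frac1n\ln\frac{\mathbf P^m(A_\sigma\cap A_\tau)}{\mathbf P^m(A_\sigma)^2}-K(\rho)\le O(\eta)-\frac c\lambda\min\Bigl\{K(\rho),\frac1k\Bigr\}.\tag{4.6}$$

**Proof of Theorem 4.2.** As in [1], we first reduce the problem to single rows. Under $\mathbf P_y$, the events $A_\sigma$ and $A_\tau$ are independent given the arcs inside the $k^2$ cells $\sigma^{-1}(i)\cap\tau^{-1}(j)$. Different classes of one map are independent. So the Cauchy–Schwarz inequality gives
$$\mathbf P_y(A_\sigma\cap A_\tau)\le\mathbf P_y(A_\sigma)^2\exp\Bigl(\frac N2\sum_x\psi(x)\Bigr),$$
where $x$ runs over the $2k$ rows and columns of $\rho$.

On $A_\sigma$, the digraph has $m$ arcs iff $m-kh$ arcs join different classes. The number of such arcs is independent of $A_\sigma$ and has mean $(k-1)yn$. Since $(k-1)y-(d-h/N)=\theta-a+O(\lambda/k)$, (3.2) yields
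$$\mathbf P^m(A_\sigma)=\mathbf P_y(A_\sigma)\exp\Bigl(n\Bigl(\frac{\theta^2-(\theta-a)^2}{2k\lambda}+O(\eta)\Bigr)\Bigr).$$
We apply (3.3) to $A_\sigma\cap A_\tau$, and note that $2(\theta-a)^2-\theta^2=-a\theta$ for both values of $\theta$. Hence the left side of (4.6) is at most
$$\frac1{2k}\sum_xg(x)+O(\eta),\qquad g(x):=\psi(x)-K(x)-\frac{a\theta}{2k\lambda}.\tag{4.7}$$

Let $t$ be the number of entries of $\rho$ that are at least $1-\varepsilon_0$. It is the number of concentrated rows, and also the number of concentrated columns. Our choice of $\theta$ will depend only on $t$, so by symmetry it suffices to bound the sum over the rows.

Let $S$ be the sum of $K(\rho_i)$ over the non-concentrated rows. Let $S'\le\varepsilon_0t$ be the sum of $\varepsilon(\rho_i)$ over the concentrated rows. Since the column sums equal 1, the non-concentrated rows have total mass at most $S'$ in the $t$ concentrated columns. For $0<t<k$, the convexity of relative entropy gives
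$$S\ge(k-t)\operatorname{kl}(u,t/k)\quad\text{for some }u\le S'/(k-t).\tag{4.8}$$

*Case $t\le k/2$.* Take $\theta=2a$. By (4.8) and (4.2), $S\ge t/5$. Hence $kK(\rho)\le S+t\ln k\le3\lambda S$. By Lemma 4.1 and (3.1),
$$\sum_ig(\rho_i)\le-cS+O(t\lambda/k)+O(k\eta)\le-\frac{c}{6\lambda}\,kK(\rho)+O(k\eta).$$

*Case $t>k/2$.* Take $\theta=a$. Either $S'\ge(k-t)/4$, or $u\le1/4$ in (4.8). In both cases $S+S'\ge(k-t)/16$. By Lemma 4.1, (3.1) and $a/\lambda\ge1/3$,
$$\sum_ig(\rho_i)\le-c(S+S')+O\Bigl(\frac{(k-t)\lambda}k\Bigr)-\frac tk\Bigl(\frac\gamma3-\frac{2C}\lambda\Bigr).$$
The first two terms have a nonpositive sum for large $k$. The last term is at most $-1/\lambda$ if $C_0=6C+6$.

In each case (4.7) implies (4.6). ∎

## 5. Coloring most of the vertices

From now on $\gamma=C_0/\lambda$ and $D=D(n,d/n)$. Fix ten disjoint *palettes* $\Gamma_1,\dots,\Gamma_{10}\subset[k]$, each of $4000$ colors. A *ban* is a pair $(v,j)\in[n]\times[10]$, and a coloring *respects* it if $v$ gets no color from $\Gamma_j$.

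Let $R_q$ contain each ban with probability $q$, independently of the other bans and of $D$. For a set $R$ of bans, let $\operatorname{def}(D,R)$ be the least size of a set $U$ such that $D-U$ has a $k$-coloring respecting $R$.

**Theorem 5.1.** *For $q=k^{-7/25}$, whp $\operatorname{def}(D,R_q)\le k^{-7/5}n$.*

We use a sequential coupling of the kind introduced by Marton [11]. The point is to count only the discrepancies that harm a given coloring.

**Lemma 5.2.** *Let $Y=(Y_i)$ be a finite vector of independent Bernoulli variables with means $p_i\le1/2$. Let $(X,\sigma)$ be a random pair, where $X$ is a 0–1 vector whose law has entropy $\kappa$ relative to that of $Y$. Let $T_i$ be sets of values of $\sigma$, and put $w_i=\mathbf P(\sigma\in T_i\mid X)$. Then $Y$ can be coupled with $(X,\sigma)$ so that*
$$\mathbf E\,\bigl|\{i:Y_i=1,\ X_i=0,\ \sigma\in T_i\}\bigr|\le\Bigl(8\kappa\sum_ip_i\,\mathbf Ew_i^2\Bigr)^{1/2}.$$

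**Proof of Lemma 5.2.** Let $a_i=\mathbf P(X_i=1\mid X_1,\dots,X_{i-1})$. We obtain $Y_i$ from $X_i$ using fresh randomness. If $a_i\le p_i$, change a 0 to a 1 with probability $(p_i-a_i)/(1-a_i)$. Otherwise, change a 1 to a 0 with probability $1-p_i/a_i$. Given the earlier coordinates of $X$ and $Y$, the variable $Y_i$ has mean $p_i$, so $Y$ has the required law.

The expectation in question is at most $2\sum_i\mathbf E[(p_i-a_i)_+w_i]$. By the chain rule and (4.2),
$$\sum_i\frac{\mathbf E(p_i-a_i)_+^2}{2p_i}\le\sum_i\mathbf E\operatorname{kl}(a_i,p_i)=\kappa.$$
The Cauchy–Schwarz inequality finishes the proof. ∎

**Proof of Theorem 5.1.** If $D$ has exactly $m$ arcs, let $Z$ be the number of balanced $\sigma$ that respect $R_q$ and satisfy $A_\sigma$. Otherwise let $Z=0$. The condition on the number of arcs has probability $e^{-o(n)}$. Let $Z_\rho$ be the number of ordered pairs of counted maps with overlap $\rho$.

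The bans multiply the ratio in (4.6) by at most $(1-q)^{-W}\le e^{2qW}$, where $W$ is the number of vertices that get a palette color under both maps. By (4.1),
$$W/n\le\min\{O(1/k),\ K(\rho)+O(k^{-2})\}.$$
Since $q\lambda=o_k(1)$, Theorem 4.2 gives
$$\frac{\mathbf EZ_\rho}{(\mathbf EZ)^2}\le\exp\Bigl(n\Bigl(O(\eta)-\frac c{2\lambda}\min\{K(\rho),1/k\}\Bigr)\Bigr).$$
Call a pair *correlated* if $K(\rho)>\lambda^2\eta$, and let $Z^*$ be the number of correlated pairs of counted maps. There are polynomially many overlaps, so
$$\mathbf EZ^2\le e^{O(\eta n)}(\mathbf EZ)^2,\qquad\mathbf EZ^*=o\bigl((\mathbf EZ)^2\bigr).\tag{5.1}$$

Let $Y$ be the indicator vector of the arcs of $D$ and the bans of $R_q$. Let $X$ have density $Z/\mathbf EZ$ with respect to the law of $Y$. Given $X$, choose $\sigma$ and $\tau$ independently and uniformly among the counted maps. By Jensen's inequality and (5.1),
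$$\kappa\le\ln\frac{\mathbf EZ^2}{(\mathbf EZ)^2}=O(\eta n).$$
Since $Z^*\le Z^2$, the pair $(\sigma,\tau)$ is correlated with probability
$$\frac{\mathbf E[Z^*/Z;\,Z>0]}{\mathbf EZ}\le\frac{\mathbf E\sqrt{Z^*}}{\mathbf EZ}=o(1).$$
If the pair is not correlated, then by (4.1) each cell has at most $n(K(\rho)+2/k^2)\le2\lambda^2\eta n$ vertices.

For an arc $i=(u,v)$ let $T_i=\{\sigma(u)=\sigma(v)\}$. For a ban $i=(v,j)$ let $T_i=\{\sigma(v)\in\Gamma_j\}$. For an arc, $\mathbf Ew_i^2$ is the probability that $u$ and $v$ lie in one cell. Hence the arcs contribute at most $3d\lambda^2\eta n$ to $\sum_ip_i\mathbf Ew_i^2$. The bans contribute at most $q\sum_i\mathbf Ew_i=O(n/k)$.

Apply Lemma 5.2, and delete one vertex of each arc or ban counted there. Every remaining monochromatic arc of $D$ is an arc of $X$, and no remaining vertex violates a ban of $R_q$. So $\sigma$ colors the rest of $D$ and respects $R_q$. Therefore
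$$\mathbf E\operatorname{def}(D,R_q)=O\bigl(n\lambda\eta\sqrt d\,\bigr)=O(\lambda^6k^{-3/2}n)\le\tfrac12k^{-7/5}n.$$
Changing the arcs and bans at one vertex changes $\operatorname{def}$ by at most 1. Azuma's inequality completes the proof. ∎

## 6. Coloring the remaining vertices

We now trade a part of the bans for a coloring of half of the deleted vertices, and iterate. The halving scheme is similar to that of Park and Pham [13]. We need a one-sided concentration inequality of Talagrand's type [18].

**Lemma 6.1.** *Let $\mathcal A$ be a nonempty family of subsets of a finite set, closed under taking subsets. Let $\omega\ge1$ and $0<q<1$. Suppose that $R$ contains each element independently with probability $q$, and $S$ contains each element independently with probability at most $q/\omega$. Then, for $\delta(S)=\min_{A\in\mathcal A}|S\setminus A|$,*
$$\mathbf E\,\omega^{\delta(S)}\le1/\mathbf P(R\in\mathcal A).$$

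**Proof of Lemma 6.1.** We use induction on the size of the ground set. Fix an element $e$, which lies in $S$ with probability $q'\le q/\omega$. Let $a_0$ and $za_0$, where $0\le z\le1$, be the probabilities of $R\in\mathcal A$ given $e\notin R$ and given $e\in R$. If $e\in S$, we may either keep $e$ or pay 1 to drop it. So the induction hypothesis gives
$$\mathbf E\,\omega^{\delta(S)}\le\frac{1-q'+q'\min\{1/z,\omega\}}{a_0}\le\frac{1+q(1-z)}{a_0}.$$
Here we used $\min\{1/z,\omega\}-1\le\omega(1-z)$. Since $\mathbf P(R\in\mathcal A)=a_0(1-q(1-z))$, the claim follows. ∎

**Theorem 6.2.** *Whp $D$ has a $k$-coloring.*

**Proof of Theorem 6.2.** Let $u_0=\lfloor k^{-7/5}n\rfloor$. Call $D$ *sparse* if every set of $v\le101u_0$ vertices spans at most $8v$ arcs. The expected number of violating sets of size $v$ is at most
$$\Bigl(\frac{en}v\Bigr)^v\Bigl(\frac{edv}{8n}\Bigr)^{8v}\le\bigl(d^8(v/n)^7\bigr)^v\le(v/n)^v.$$
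So $D$ is sparse whp.

Put $q(u)=(u/n)^{1/5}$ and
$$P_u=\mathbf P\bigl(D\text{ is sparse and }\operatorname{def}(D,R_{q(u)})\le u\bigr).$$
By Theorem 5.1, $P_{u_0}\to1$. We will show that, for $1\le u\le u_0$ and $\xi=u/n$,
$$P_{\lfloor u/2\rfloor}\ge P_u-2(e\xi)^u-(4e\xi)^{u/4}.\tag{6.1}$$
The errors in (6.1), summed over all $u\le u_0$, tend to zero. So $P_0\to1$, which proves the theorem.

Let $R'$ and $R''$ be independent random sets of bans, with densities $q(\lfloor u/2\rfloor)$ and $q(u)/10$. Since $2^{-1/5}+1/10<1$, their union has density at most $q(u)$. Hence, with probability at least $P_u$, $D$ is sparse and $\operatorname{def}(D,R'\cup R'')\le u$.

For a $u$-set $U$, let $\mathcal A_U$ be the family of sets $A$ of bans such that $D-U$ has a $k$-coloring respecting $R'\cup A$. This family is determined by $D-U$ and $R'$, and it is closed under taking subsets. Call $U$ *flexible* if
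$$\mathbf P(R''\in\mathcal A_U\mid D,R')\ge\xi^{2u}.$$
We exclude three events.

(i) *$R''\in\mathcal A_U$ for some $U$ that is not flexible.* This has probability at most $\binom nu\xi^{2u}\le(e\xi)^u$.

(ii) *More than $u/4$ vertices have all ten of their bans in $R'$.* Each vertex does so independently, with probability at most $\xi^2$. So this event has probability at most $(4e\xi)^{u/4}$.

For each other vertex $v$, let $j(v)$ be the least $j$ with $(v,j)\notin R'$. Define
$$S_U=\{(w,j(v)):\ v\in U,\ j(v)\text{ is defined},\ w\notin U,\ w\to v\text{ in }D\}.$$

(iii) *For some flexible $U$, every $A\in\mathcal A_U$ has $|S_U\setminus A|>100u$.* Fix $U$, and condition on $D-U$ and $R'$. Different bans enter $S_U$ through disjoint sets of arcs, which are still unexposed. So they enter independently, each with probability at most $d\xi$. We have $d\xi\le\xi^{1/4}$, because $d\le k^{21/20}\le\xi^{-3/4}$.

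For $\omega=\xi^{-1/25}$ and large $k$, $\omega\xi^{1/4}\le q(u)/10$. By Lemma 6.1 and Markov's inequality, a flexible $U$ has the property in (iii) with conditional probability at most $\omega^{-100u}\xi^{-2u}=\xi^{2u}$. Summing over $U$, the event (iii) has probability at most $(e\xi)^u$.

Suppose now that $D$ is sparse, $\operatorname{def}(D,R'\cup R'')\le u$, and none of (i)–(iii) occurs. Then some $u$-set $U$ is flexible. Moreover $D-U$ has a coloring that respects $R'$ and all but at most $100u$ bans of $S_U$. Let $W$ be the set of vertices that violate one of those bans.

The set $U\cup W$ spans at most $808u$ arcs. So fewer than $u/4$ vertices of $U$ have $4000$ or more in-neighbors in $U\cup W$. We leave these vertices uncolored, together with the at most $u/4$ vertices of $U$ for which $j(v)$ is undefined.

We color the other vertices of $U$ one at a time. For such a vertex $v$, no in-neighbor outside $U\cup W$ has a color in $\Gamma_{j(v)}$, and fewer than $4000$ in-neighbors lie in $U\cup W$. So some color of $\Gamma_{j(v)}$ is currently absent from the in-neighbors of $v$. Giving $v$ this color creates no monochromatic cycle, and it respects $R'$. Thus $\operatorname{def}(D,R')\le\lfloor u/2\rfloor$, which proves (6.1). ∎

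We can now deduce (1). Its second line is Theorem 3.1. Theorem 6.2 applies at the density $d^*=d_k-(C_0+1/4)/\lambda$. Suppose that $\lim np\le d_k-(C_0+1)/\ln k$, so that $\lim np<d^*$, and put $n'=k\lceil n/k\rceil$. For large $n$, $D(n,p)$ can be realized as a subdigraph of $D(n',d^*/n')$, which is whp $k$-colorable. This gives the first line of (1).

## 7. Estimating the largest acyclic set

**Theorem 7.1.** *For large fixed $d$ and $np\to d$, the estimate (2) holds whp.*

**Proof of Theorem 7.1.** The number $y^*=L+\sqrt{L^2+1}$ is the positive root of $y/2-1/(2y)=L$. Given $y>1$, let $\beta=y/d$ and $N=\lfloor\beta n\rfloor$, and let $Z$ be the number of acyclic $N$-sets. By Theorem 1.2, $\mathbf EZ\lesssim e^{N\delta}$, where
$$\delta=1-\ln\beta-\alpha(y)=L-\frac y2+\frac1{2y}.$$
This is negative for $y>y^*$, which gives the upper bound.

Now take $y=y^*-2C_1d^{-1/2}$, with $C_1$ a large constant. Then $\delta\ge C_1d^{-1/2}$ and $y\ge2\ln d$. Let $w_t\le\min\{1,(e\beta/t)^{tN}\}$ be the probability that two random $N$-sets share $tN$ vertices. Let $J_t$ be $J(x)$ for one cell of size $tN$ and singletons. Then
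$$\frac{\mathbf EZ^2}{(\mathbf EZ)^2}=\sum_t\frac{w_tJ_t}{Q(N)^2}.$$
Using Theorem 2.1, we bound $N^{-1}$ times the logarithm of each term, up to $o(1)$.

For $t\le e^3\beta$, (2.1) gives $O(y\beta^2)$.

For $e^3\beta\le t\le1/4$, (2.1) gives $t\,(yt+1-\ln(t/\beta))$. The second factor is convex in $t$ and negative at both ends of the range, so it is negative throughout.

For $1/4\le t\le1-\varepsilon_0$, (2.2) gives $(t^2-t+o_d(1))\ln d<0$.

For $t=1-\varepsilon\ge1-\varepsilon_0$, we have
$$w_t=\binom N{\varepsilon N}\binom{n-N}{\varepsilon N}\Big/\binom nN\lesssim\Bigl(\frac{e^2}{\beta\varepsilon^2}\Bigr)^{\varepsilon N}e^{-N(1-\ln\beta-\beta)}.$$
So (2.3) gives
$$-\delta+\beta+\varepsilon\Bigl[\ln\frac{e^{12}}{d\varepsilon^2}+6y\sqrt\varepsilon\Bigr].$$
The last term is negative for $\varepsilon\ge y^{-2}$, and at most $O(d^{-1/2})$ otherwise. Hence the whole expression is negative when $C_1$ is large.

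It follows that $\mathbf P(Z>0)\ge(\mathbf EZ)^2/\mathbf EZ^2\ge\exp(-O(y\beta^3n))$. We conclude as Frieze [8] did for the independence number. Changing the arcs at one vertex changes $\operatorname{mas}$ by at most 1. So Azuma's inequality shows first that $\mathbf E\operatorname{mas}\ge N-O\bigl(n\sqrt{y\beta^3}\bigr)$, and then that the same bound holds for $\operatorname{mas}$ whp. Since $\sqrt{y\beta^3}=y^2d^{-3/2}$, this proves (2). ∎
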